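# Elongated SQG sharp fronts and α-patches lose convexity before they lose regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $1\le\alpha<2$ we prove that an $\alpha$-patch stays regular as long as it is convex, and that every sufficiently elongated convex patch stops being convex in finite time. This includes all ellipses of large aspect ratio. For $0<\alpha<1$ we prove the same statements up to one exceptional corner angle and one exceptional thickness profile.

## 1. Introduction

This article studies how long an $\alpha$-patch can remain convex, and whether it can become singular in the meantime. For $0<\alpha<2$, after normalizing time, the generalized surface quasi-geostrophic system is
$$\partial_t\theta+u\cdot\nabla\theta=0,\qquad u=(\psi_y,-\psi_x),\qquad \psi=K*\theta,\qquad K(z)=|z|^{-\alpha},$$
where $z=(x,y)$. The SQG equation is the case $\alpha=1$. The value $\alpha=0$ stands for the Euler equation, with $K=-\log|z|$. A *patch* is a weak solution $\theta=\mathbf 1_{\Omega(t)}$.

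We call a patch *regular* if its boundary, parametrized at constant speed, has bounded $H^3$ norm and arc-chord constant on compact time intervals. Every closed $H^3$ curve satisfying the arc-chord condition launches a regular solution for a short time. This is due to Gancedo [5] for $\alpha\le1$ and to Gancedo and Patel [6] for $1<\alpha<2$; see [4] for rougher SQG patches. The paper [6] also gives a continuation criterion involving the arc-chord constant and the $L^p$ norm of the curvature, $p>2/(2-\alpha)$.

Whether a single bounded patch can become singular is open. Singularities are known for small $\alpha$ in the half-plane [13] and for touching patches [12]. For $7/4<\alpha<2$, smooth unbounded fronts can form corners [7]. Simulations [16] suggest that elongated ellipses become singular under SQG.

For Euler, every ellipse rotates rigidly. Castro, Córdoba, Gómez-Serrano and Martín Zamora [2] showed that this fails for $\alpha>0$, although convex rotating patches exist near the disc [1, 8]. They also observed numerically that eccentric ellipses lose convexity. What they proved, with computer assistance, is that some specially designed patch does so. Jeon and Jeong [11] later produced examples by hand, using smoothed corners. Both are short-time constructions of particular data.

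We establish the following results.

- For $1\le\alpha<2$, **every** convex $H^3$ patch of width $w$ and diameter at least $A_\alpha w$ becomes non-convex by time $C_\alpha w^\alpha$, while it is still regular. For an ellipse with semiaxes $a\ge A_\alpha b$, this happens by time $C_\alpha(b^2/a)^\alpha$.
- For $1\le\alpha<2$, a regular patch cannot become singular while it is convex. For $0<\alpha<1$, it can do so only by forming a corner of one specific opening $\beta_*(\alpha)<\pi/2$.
- For $0<\alpha<1$, an elongated patch can remain convex only if its normalized thickness is close to $c(1-x^2)^{(1+\alpha)/2}$. Hence, for every $0<\alpha<2$, no weak solution starting from a sufficiently eccentric ellipse remains a convex patch.
- For $0\le\alpha<2$ and any $\tau>0$, convexity is lost by time $\tau$ on a set of data that is open and dense in the Hausdorff metric.

We do not know whether the two exceptions for $\alpha<1$ really occur. Our constants are not explicit.

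A *convex solution* is a Hausdorff-continuous family of convex bodies whose indicator solves the system in distributions. No boundary regularity is assumed. For smooth $\varphi$, with $z^\perp=(-y,x)$ and counterclockwise orientation,
$$\frac d{dt}\int_\Omega\varphi=\int_\Omega u\cdot\nabla\varphi=-\oint_{\partial\Omega}\psi\,d\varphi=\frac\alpha2\iint_{\Omega\times\Omega}\frac{(z-z')^\perp\cdot(\nabla\varphi(z)-\nabla\varphi(z'))}{|z-z'|^{2+\alpha}}.\tag{1}$$
The area, the centroid $\bar z$ and $\int_\Omega|z-\bar z|^2\approx|\Omega|(\operatorname{diam}\Omega)^2$ are conserved. So diameter and width stay comparable to their initial values. By (1) and Blaschke's selection theorem, a convex solution on a bounded interval $[0,T)$ extends to $[0,T]$.

Section 2 deals with corners, Section 3 with elongated patches and Section 4 with regularity. Section 5 combines them.

## 2. Corners

For $0<\alpha<1$, the function
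$$j(\beta)=\int_0^\infty\big(|1-se^{i\beta}|^{-\alpha}-s^{-\alpha}\big)\,ds$$
is strictly decreasing on $[0,\pi]$, with $j(0)=1/(1-\alpha)$ and $j(\pi/2)<0$. Let $\beta_*\in(0,\pi/2)$ be its zero. The bending of the sides of a corner, and the critical angle at which it vanishes, were identified in [11].

**Theorem 2.1.** *Consider a convex solution on a nondegenerate closed time interval. If $1\le\alpha<2$, it has no corner at any time. If $0<\alpha<1$, all its corners have opening $\beta_*$.*

*Proof.* Suppose $\Omega(t_0)$ has the tangent cone $\{0\le\arg z\le\beta\}$ at the origin, with $0<\beta<\pi$.

*Blow-up.* Let $K^f$ be smooth and equal to $K$ for $|z|\ge1$. For any measurable set $G$, put
$$\Psi[G](z)=\int_G\big(K(z-z')-K^f(-z')-z\cdot\nabla K^f(-z')\big)\,dz'.$$
The integrand depends continuously on $z$ in $L^1(\mathbb R^2)$. Thus $\Psi[G]$ is locally bounded uniformly in $G$, and it converges locally uniformly when $G$ converges in $L^1_{loc}$.

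Set $G_r(\tau)=r^{-1}\Omega(t_0+r^\alpha\tau)-a(\tau)$. Here $a(0)=0$, and $a$ follows the Lipschitz velocity field that the rescaled patch generates through $K^f$. Then
$$\frac d{d\tau}\int_{G_r}\varphi=-\int_{\partial G_r}\Psi[G_r]\,d\varphi,\qquad\varphi\in C_c^\infty.$$
Convex sets have uniformly bounded perimeter in each ball. By the theorems of Arzelà–Ascoli and Blaschke, a subsequence converges as $r\to0$ to convex sets $G(\tau)$, defined for $\tau\ge0$ or for $\tau\le0$. They satisfy the same identity, with right side continuous in $\tau$, and $G(0)$ is the cone.

*Sign condition.* Write $\Psi=\Psi[G(0)]$. Near a compact piece of the positive $x$-axis, and for small $|\tau|$, the boundary of $G(\tau)$ is the graph of a convex function $g(\cdot,\tau)$. Take $\varphi=\chi''(x)\eta(y)$, with $0\le\chi\in C_c^\infty(0,\infty)$ and $\eta$ a narrow cutoff equal to $1$ near $0$. Then
$$\int_{G(\tau)}\varphi=-\int\chi''g\le0,$$
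with equality at $\tau=0$. The derivative at $\tau=0$ is $\int\chi\,\Psi_{xxx}(x,0)\,dx$.

The same argument applies to the other side. So the third derivative of $\Psi$ in counterclockwise arclength has the same weak sign on both sides. But $\Psi$ is symmetric about the bisector up to an affine function, and the reflection reverses orientation. Hence $\Psi_{xxx}(x,0)=0$.

*Computation.* Truncating the cone and applying the divergence theorem gives
$$\Psi_{xxx}(x,0)=\sin\beta\,\lim_{R\to\infty}\partial_x^2\Big(x^{1-\alpha}\int_0^{R/x}\frac{ds}{|1-se^{i\beta}|^{\alpha}}\Big)=\frac{c\sin\beta}{x^{1+\alpha}}.$$
If $\alpha>1$, then $c=\alpha(\alpha-1)\int_0^\infty|1-se^{i\beta}|^{-\alpha}ds$. If $\alpha=1$, then $c=1$. If $\alpha<1$, then $c=\alpha(\alpha-1)j(\beta)$. So $c=0$ forces $\alpha<1$ and $\beta=\beta_*$. $\square$

## 3. Elongated patches and rotating solutions

**Theorem 3.1.** *Let $1\le\alpha<2$. There are $A,C$, depending only on $\alpha$, with the following property. If a convex solution on $[0,T]$ initially has width $w$ and diameter at least $Aw$, then $T\le Cw^\alpha$. If it starts from an ellipse with semiaxes $a\ge Ab$, then $T\le C(b^2/a)^\alpha$.*

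In particular, convex rotating patches have aspect ratio less than $A$, unlike Kirchhoff's ellipses. The proof shows that the tip moves sideways faster than the part just behind it.

At a given instant, place the origin at a leftmost point of $\Omega$. Let $h(x)$, $0\le x\le\ell$, be the length of the vertical section, and put
$$M(x)=\int_0^xh,\qquad\sigma=h^2/M.$$
Since $h$ is concave, $h/x$ and $M/x^2$ are nonincreasing. So is $\sigma$, because comparison with a tangent line gives $2h'M\le h^2$. Also $h\le2h(\xi)$ on $[0,\xi]$ if $\xi\le\ell/2$. For $\xi\le\ell/4$,
$$M(\xi)\approx\xi h(\xi),\qquad\sigma(\xi)\approx h(\xi)/\xi,\qquad |h'|\lesssim\sigma(\xi)\ \text{ on }[\xi/2,2\xi].\tag{2}$$
A *cap* is a set $\mathcal C=\Omega\cap\{x<\xi\}$, and its *cut* is $S=\Omega\cap\{x=\xi\}$.

**Lemma 3.2.** *Let $\psi_\pm$ be the values of $\psi$ at the upper and lower ends of the cut. The centroid $(X,Y)$ of the cap of fixed area $M$ satisfies*
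$$MX'=\int_{\mathcal C}\psi_y,\qquad MY'=-F+D,$$
*where $F=\int_{\mathcal C}\psi_x$ and $D=\int_S\big(\psi-\frac12(\psi_++\psi_-)\big)dy$.*

*Proof.* Let $P$ be affine, and approximate $P\mathbf 1_{x<\xi}$ in the boundary form of (1). At fixed $\xi$ we obtain
$$\partial_t\int_{\mathcal C}P=\int_{\mathcal C}u\cdot\nabla P+\int_S\psi P_y\,dy-(\psi_+P_+-\psi_-P_-),$$
which is continuous in $(\xi,t)$. Taking $P=1$ shows that the area is fixed when $\xi'=(\psi_+-\psi_-)/h$. Now take $P=x$ and $P=y$, and add $\xi'\int_SP$. $\square$

By antisymmetry, $\int_{\mathcal C}\nabla\psi=\int_{\mathcal C}\int_{\Omega\setminus\mathcal C}\nabla K(z-z')$. We use caps of area $\lambda m$, with $\lambda\in\{1,2,\Lambda\}$, and label their data by $\lambda$. If $\xi_\Lambda\le\ell/4$, then
$$\lambda^{1/2}\xi_1\le\xi_\lambda\lesssim\lambda\xi_1,\qquad\sigma_1/(4\lambda)\le\sigma_\lambda\le\sigma_1,\qquad X_2-X_1\approx\xi_1\approx(m/\sigma_1)^{1/2}.\tag{3}$$

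**Lemma 3.3.** *Let $1\le\alpha<2$, let $\Lambda$ be large, and let $\sigma_1$ be small depending on $\Lambda$. Suppose that $\xi_\Lambda\le\ell/4$ and that $|y|\le2h(x)$ on $\Omega\cap\{x\le2\xi_\Lambda\}$. Then*
$$Y_\Lambda'-Y_1'\gtrsim\sigma_1h_1^{1-\alpha},\qquad|X_2'-X_1'|\lesssim\sigma_1h_1^{1-\alpha}\log(1/\sigma_1).$$

*Proof.* Let $\xi,h,M,\sigma$ refer to one of the three cuts. For $z\in\mathcal C$ and $z'\in\Omega\setminus\mathcal C$, put $v=x'-x$. Then $h(x)\le2h$ and $h(x')\le h(1+v/\xi)$.

*Case $\alpha>1$.* Centre at the cut and rescale so that $h=1$. Near the cut, the upper and lower boundaries have slope $O(\sigma)$. So the body converges locally to a horizontal unit strip as $\sigma\to0$. Pairs with $v\ge R$ contribute $O(R^{1-\alpha})$ to $\iint|\nabla K|$. Points at horizontal distance at least $R$ from the cut contribute $O(R^{-\alpha})$ to $D$.

Thus $\int_{\mathcal C}\psi_y$ is bounded, and $F,D$ converge to their values for the strip. With $I=\int_{\mathbb R}(1+s^2)^{-\alpha/2}ds$, the potential of the strip is $I(y^{2-\alpha}+(1-y)^{2-\alpha})/(2-\alpha)$. Therefore
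$$F\to\frac I2\int_0^1\!\!\int_0^1|y-y'|^{1-\alpha}=\frac I{(2-\alpha)(3-\alpha)},\qquad D\to\frac{(\alpha-1)I}{(2-\alpha)(3-\alpha)}.$$
Undoing the scaling,
$$Y'=-\Big(\frac I{3-\alpha}+o(1)\Big)\sigma h^{1-\alpha},\qquad|X'|\lesssim\sigma h^{1-\alpha}.$$
Since $\sigma h^{1-\alpha}=\sigma^{(3-\alpha)/2}M^{(1-\alpha)/2}$, the lemma follows for large $\Lambda$.

*Case $\alpha=1$.* We have $D=O(h^2)$. Indeed, the part of $\Omega$ within horizontal distance $h$ of the cut contributes $O(h)$ to $\psi$ on $S$, and the rest contributes $O(1/h)$ to $\psi_{yy}$.

On the largest cap, the potential of $\Omega\cap\{x>2\xi_\Lambda\}$ has Hessian $O(\sigma_1/\xi_\Lambda)$. This part therefore moves all three centroids with the same velocity, up to $O(\sigma_1)$. We may restrict to $x'\le2\xi_\Lambda$.

Pairs with $v\le h$ contribute $O(h^2)$ to $\iint|\nabla K|$. For the other pairs $|y-y'|\lesssim h+\sigma v$, so both $\partial_xK(z-z')$ and $|\nabla K(z-z')|$ equal $v^{-2}(1+O(h^2/v^2+\sigma^2))$. Splitting at $x'=2\xi$ and using (2),
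$$\iint_{v>h}\frac{h(x)h(x')}{v^2}\,dx\,dx'=h^2\log\frac1\sigma+M\int_{2\xi}^{2\xi_\Lambda}\frac{h(x)}{x^2}\,dx+O(h^2).$$
The errors in the kernel also contribute $O(h^2)$. This gives the bound on $X_2'-X_1'$. By (2) and (3) it also gives
$$\begin{aligned}Y_\Lambda'-Y_1'&=\sigma_1\log\frac1{\sigma_1}-\sigma_\Lambda\log\frac1{\sigma_\Lambda}+\int_{2\xi_1}^{2\xi_\Lambda}\frac{h(x)}{x^2}\,dx+O(\sigma_1)\\&\ge(\sigma_1-\sigma_\Lambda)\Big(\log\frac1{\sigma_1}-1\Big)+c\,\sigma_\Lambda\log\Lambda-C\sigma_1 .\end{aligned}$$
Here $c,C$ do not depend on $\Lambda$, so the last expression is at least $\sigma_1$. $\square$

*Proof of Theorem 3.1.* Normalize a diameter of $\Omega(0)$ to be $[0,1]\times\{0\}$, and let $\varepsilon=|\Omega|\approx w$. We choose $\Lambda$ large, then $\sigma_0$ small, then $\varepsilon$ small.

By (1), $|\frac d{dt}\int_\Omega y^2|\lesssim\iint K\lesssim\varepsilon^{2-\alpha/2}$. So for $t\le\min(T,1)$ we have $\int_\Omega y^2=o(\varepsilon)$, and by convexity $\sup_\Omega|y|=o(1)$. Hence $\ell\approx1$, and the segment from a leftmost to a rightmost point has slope $o(1)$. With the origin at the leftmost point,
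$$|y|\le h(x)+o(1)\,x\quad\text{on }\Omega(t).\tag{4}$$

By Theorem 2.1, $\Omega(0)$ has no corner, so $\sigma(x)\to\infty$ as $x\to0$. Since $\sigma(1/4)\approx\varepsilon$, some initial cut has $\sigma=\sigma_0$. Let $h_0\lesssim\varepsilon$ be its length and $m=h_0^2/\sigma_0$ the area of its cap. At all times $\xi_\Lambda\le\ell(\Lambda m/\varepsilon)^{1/2}\le\ell/4$.

Let $[0,t_1]\subset[0,\min(T,1)]$ be the largest interval on which $X_2-X_1$ stays within a factor $2$ of its initial value. That value is comparable to $h_0/\sigma_0$. On $[0,t_1]$, (3) gives $\sigma_1\approx\sigma_0$ and $h_1\approx h_0$. Moreover $h(x)/x\gtrsim\sigma_0/\Lambda$ for $x\le2\xi_\Lambda$, so (4) gives $|y|\le2h(x)$ there.

Thus Lemma 3.3 applies, and $|Y_\Lambda-Y_1|\lesssim h_\Lambda\lesssim\Lambda^{1/2}h_0$. It follows that
$$t_1\lesssim\Lambda^{1/2}h_0^\alpha/\sigma_0.$$
During this time $X_2-X_1$ changes by $O(\Lambda^{1/2}h_0\log(1/\sigma_0))$, which is much less than $h_0/\sigma_0$. Since also $t_1<1$, we conclude that $T=t_1\le Ch_0^\alpha\le C'w^\alpha$.

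For an ellipse, $h(x)\approx b(x/a)^{1/2}$ near the tip, so $h_0\approx b^2/(a\sigma_0)$. $\square$

**Theorem 3.4.** *Let $0<\alpha<1$ and $\delta>0$. There are $\varepsilon_0,T_0>0$ with the following property. If a convex solution on $[0,T_0]$ has area $\varepsilon\le\varepsilon_0$ and initial diameter $[-1,1]\times\{0\}$, then its initial thickness satisfies*
$$\big\|h/\varepsilon-c_\alpha(1-x^2)^{(1+\alpha)/2}\big\|_{L^1(-1,1)}\le\delta,$$
*where $c_\alpha$ normalizes the integral to $1$. In particular, a convex solution starting from an ellipse with $a/b$ large lasts at most a time $Ca^\alpha$.*

*Proof.* Take solutions with $\varepsilon\to0$ and lifespans tending to infinity. Along a subsequence, $h(\cdot,0)/\varepsilon\to\bar h$ in $L^1$, where $\bar h$ is concave, bounded and positive on $(-1,1)$. We must identify $\bar h$.

Fix $T$ and consider $t\le T$. Each $\Omega(t)$ lies in a $C\times C\varepsilon$ rectangle, so $\iint K\lesssim\varepsilon^2$. By (1), the integrals of $y$, $xy$ and $y^2$ over $\Omega(t)$ are $O_T(\varepsilon^2)$. As in (4), the bound on $y^2$ gives
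$$\Omega(t)\subset\{|y-p(t)-q(t)x|\le C\varepsilon\}$$
for small $\varepsilon$, with $C$ independent of $T$. The other two bounds then give $p,q=O_T(\varepsilon)$. Testing (1) with functions of $x$ shows that $h(\cdot,t)/\varepsilon\to\bar h$ weakly. By concavity the convergence holds in $L^1$.

Let $g\in C_c^\infty(-1,1)$ satisfy $\int g\bar h=\int xg\bar h=0$. Then $\varepsilon^{-2}|\int_\Omega yg(x)|\le C\|g\|_\infty+o(1)$. Put $U=|x|^{-\alpha}*\bar h$. By (1) and dominated convergence,
$$\varepsilon^{-2}\frac d{dt}\int_\Omega yg(x)\to\frac\alpha2\iint\frac{(x-x')(g(x)-g(x'))}{|x-x'|^{2+\alpha}}\bar h(x)\bar h(x')=-\int g\,\bar h\,U'$$
boundedly on $[0,T]$. As $T$ is arbitrary, this limit is zero for all such $g$. Hence $U$ is a polynomial of degree at most two on $(-1,1)$.

By [15], the operator
$$Q\mapsto\int_{-1}^1|x-x'|^{-\alpha}(1-x'^2)^{(\alpha-1)/2}Q(x')\,dx'$$
maps each Gegenbauer polynomial $C_n^{\alpha/2}$ to a positive multiple of itself on $(-1,1)$. The kernel $|x|^{-\alpha}$ is strictly positive definite, so $\bar h=(1-x^2)^{(\alpha-1)/2}Q$ with $\deg Q\le2$. Boundedness forces $Q=c(1-x^2)$. Ellipses have the different profile $\frac2\pi(1-x^2)^{1/2}$. $\square$

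## 4. Regularity of convex patches

**Theorem 4.1.** *Let $0<\alpha<2$, and let $\Omega(t)$ be a regular solution on $[0,T)$, $T<\infty$, that is convex at all times. If $\alpha<1$, assume that the limit $\Omega(T)$ has no corner of opening $\beta_*$. Then the solution continues as a regular solution beyond $T$.*

In this section constants may depend on the solution, but they are uniform on $[0,T)$. By convexity and the conservation laws, the perimeter $2\pi\ell(t)$ is bounded above and below, and the arc-chord constant is bounded.

Parametrize the boundary by $s\in\mathbb T=\mathbb R/2\pi\mathbb Z$, with tangent vector $\ell e^{i\vartheta}$, and use $\int\ell^{-\alpha}dt$ as the time variable. The function $\kappa=\vartheta_s$ is nonnegative and has mean $1$. By local existence, it suffices to bound $f=\kappa_s$ in $L^2$.

Write $\delta_yg=g(s+y)-g(s)$ and $\bar m(y)=\sup_s|\delta_y\vartheta|$. By Theorem 2.1, the sets $\Omega(t)$, $0\le t\le T$, form a compact family of convex bodies without corners. Hence
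$$\bar m(y)\to0\ \text{ as }y\to0,\ \text{ uniformly in }t.\tag{5}$$

### 4.1. The equation for the curvature

For $|y|\le\pi$ put $\delta=\delta_y\vartheta$, $m=|\delta|$ and $p+iq=\frac1y\int_0^ye^{i\delta_v\vartheta}dv$. Define
$$\Phi=\frac{p\,e^{i\delta}}{(p^2+q^2)^{1+\alpha/2}}-1-i\delta,\qquad\Gamma=\alpha\int_{-\pi}^\pi\Phi\,\frac{\operatorname{sgn}y}{|y|^{1+\alpha}}\,dy,$$
$$\Delta g=|\delta_yg|+\frac1y\int_0^y|\delta_vg|\,dv,\qquad e=|\delta_y\kappa|^2+\frac1y\int_0^y|\delta_v\kappa|^2dv.$$

**Lemma 4.2.** *With a suitable choice of the origin of $s$,*
$$\kappa_t+(b\kappa)_s=\mathcal A\kappa+R_s,\qquad R=\operatorname{Im}\Gamma+\nu*(\vartheta-s).\tag{6}$$
*Here $\nu$ is a fixed finite signed measure of total mass zero, $b$ has mean zero, and $b_s$ is $\operatorname{Re}\Gamma$ minus its mean. The operator $\mathcal A$ has symbol $ic\,\xi|\xi|^{\alpha-1}$ if $\alpha\ne1$ and $ic\,\xi\log|\xi|$ if $\alpha=1$. The constant $c$ is nonzero, and negative for $\alpha>1$. Moreover,*
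$$\begin{gathered}|\operatorname{Re}\Phi|\lesssim m^2,\qquad|\partial_s\operatorname{Re}\Phi|\lesssim m\Delta\kappa,\\|\operatorname{Im}\Phi|\lesssim m^3,\qquad|\partial_s\operatorname{Im}\Phi|\lesssim m^2\Delta\kappa,\qquad|\partial_s^2\operatorname{Im}\Phi|\lesssim m^2\Delta f+me,\end{gathered}\tag{7}$$
*and for $0<r\le\pi$,*
$$|\delta_rb|\lesssim\int_0^r\frac{\bar m^2}{y^\alpha}dy+r\int_r^\pi\frac{\bar m^2}{y^{1+\alpha}}dy+r\int_0^\pi\frac{\bar m^4}{y^{1+\alpha}}dy.\tag{8}$$
*The last integral also bounds the mean of $\operatorname{Re}\Gamma$.*

*Proof.* Let $\mathcal K=|y(p+iq)|^{-\alpha}$. The normalized inward velocity is $V=\int\mathcal K\sin\delta\,dy$. If $W$ is the tangential velocity, then $\vartheta_t=V_s+\kappa W$ and $W_s=\kappa V+\text{const}$.

Let $\partial_1$ be the derivative in $s$ with $s+y$ fixed, so that $\partial_s=\partial_1+\partial_y$. The integrand of $\Gamma$ is $e^{i\delta}\partial_1\mathcal K-(1+i\delta)\partial_1|y|^{-\alpha}$. With $U=\int(\mathcal K\cos\delta-|y|^{-\alpha})dy$, differentiation gives
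$$V_s=\partial_s\int_{-\pi}^\pi\frac{\delta_y\vartheta}{|y|^\alpha}dy+\operatorname{Im}\Gamma-\kappa U+\text{const},\qquad U_s=\kappa V+\operatorname{Re}\Gamma.$$
The linear term is $(\mathcal A+c'\partial_s+\nu*)(\vartheta-s)$, where $-\nu$ is the distributional derivative of $|y|^{-\alpha}\mathbf 1_{|y|>\pi}$. This gives (6) with $b=U-W-c'$. Moving the origin of $s$ removes the mean of $b$.

Since $\vartheta$ is monotone, $|\delta_v\vartheta|\le m$ for $v$ between $0$ and $y$. By the arc-chord bound, $G=p(p^2+q^2)^{-1-\alpha/2}$ is a smooth function of $(p,q^2)$ with bounded derivatives. Hence
$$|G-1|\lesssim m^2,\qquad|G_s|\lesssim m\Delta\kappa,\qquad|G_{ss}|\lesssim m\Delta f+e.$$
Now (7) follows from $\operatorname{Re}\Phi=G\cos\delta-1$ and $\operatorname{Im}\Phi=(\sin\delta-\delta)+(G-1)\sin\delta$.

Let $Q(s,y)=O(m^2|y|^{-1-\alpha})$ be the integrand of $\operatorname{Re}\Gamma$. Then
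$$Q(s,y)+Q(s+y,-y)=\cos\delta\,\partial_s\mathcal K=\partial_s(\mathcal K-|y|^{-\alpha})+O(m^4|y|^{-1-\alpha}),$$
and $\mathcal K-|y|^{-\alpha}=O(m^2|y|^{-\alpha})$. So for $0<y\le r$, the integral of $Q(s,y)+Q(s,-y)$ over an $s$-interval of length $r$ is $O(\bar m^2y^{-\alpha}+r\bar m^4y^{-1-\alpha})$. Over all of $\mathbb T$ only the quartic term remains, for every $y$. This proves the bound on the mean, and (8). $\square$

### 4.2. A Hölder bound for the tangent

The first gain of regularity comes from a Liouville theorem for nonnegative solutions of the linear equation.

**Lemma 4.3.** *Let $0<\gamma<1/2$, or let $\alpha=1$ and $\gamma=1/2$. Let $k(\tau)$, $\tau\le0$, be a weakly continuous family of nonnegative measures on $\mathbb R$ solving $k_\tau=\mathcal Ak$. If $k(\tau)(I)\le|I|^\gamma$ for all $\tau$ and all intervals $I$, then $k(0)=0$.*

*Proof.* The equation makes sense because $\mathcal A$ maps Schwartz functions to functions that are $O(|x|^{-1-\alpha})$. Fix $\chi\in C_c^\infty(\mathbb R\setminus\{0\})$ and $x\in\mathbb R$. By stationary phase, for $t\ge1$ the kernel of $e^{t\mathcal A}\chi(D)$ is $O(t^{-1/2}(1+|y|/t)^{-2})$. Therefore
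$$|\chi(D)k(0)(x)|\lesssim_{\chi,x}t^{-1/2}\int\frac{k(-t,dy)}{(1+|y|/t)^{2}}\lesssim t^{\gamma-1/2}.\tag{9}$$
If $\gamma<1/2$, the left side must vanish.

In the endpoint case, the measures $k^L(\tau)(I)=L^{-1/2}k(L\tau)(LI)$ obey the same bound and solve
$$k^L_\tau=\mathcal Ak^L-c(\log L)\,\partial_yk^L.$$
Divide by $\log L$ and let $L\to\infty$. Every space-time weak limit is independent of $y$, so it vanishes by the growth bound. Thus the average of the middle term of (9) over $t\in[L,2L]$ tends to zero, and again the left side vanishes.

In both cases $k(0)$ is a polynomial, and the growth bound makes it zero. $\square$

**Lemma 4.4.** *We have $\bar m(y)\lesssim y^\gamma$ for some $\gamma>\alpha/2$ if $\alpha\le1$, and for every $\gamma<1/2$ if $\alpha>1$.*

*Proof.* Fix $\gamma\in(\alpha/2,\min(\alpha,1/2))$ if $\alpha<1$, and $\gamma\in(\alpha/4,1/2)$ if $\alpha>1$. If $\alpha=1$, take $\gamma=\gamma_n\downarrow1/2$. In every case $\gamma<\alpha$, $4\gamma>\alpha$ and $2\gamma+1>\alpha$, with uniform margins.

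If the lemma fails, there are $T_n<T$ such that
$$X_n=\sup_{t\le T_n}\ \sup_{0<y\le\pi}\bar m(y)/y^\gamma\to\infty.$$
Choose $s_n$, $t_n\le T_n$ and $r=r_n$ with $\delta_r\vartheta(s_n,t_n)\ge\eta/2$, where $\eta=X_nr^\gamma$. Then $r\to0$ and $t_n\to T$, and $\eta\to0$ by (5). For $t\le t_n$ we have $\bar m(y)\le\eta(y/r)^\gamma$.

Let $x(t_n)=s_n$ and $x'=b(x,t)$. When $\alpha=1$, use instead $x'=b(x,t)-c\log(1/r)$. With $t=t_n+r^\alpha\tau$, set
$$k_n(\xi,\tau)=\frac r\eta\,\kappa(x+r\xi,t),\qquad b_n=r^{\alpha-1}\big(b(x+r\xi,t)-b(x,t)\big),\qquad R_n=\frac{r^\alpha}\eta R(x+r\xi,t).$$
Then $\partial_\tau k_n=\mathcal Ak_n+\partial_\xi(R_n-b_nk_n)$. Also $\int_Ik_n\le|I|^\gamma$ for $|I|\le\pi/r$, and $\int_0^1k_n(\cdot,0)\ge1/2$.

By (5) and dominated convergence,
$$r^\alpha\int_r^\pi\bar m^2\,(y/r)^\gamma\,y^{-1-\alpha}\,dy\to0.\tag{10}$$
Together with (8) and $\eta\to0$, this gives $|b_n|\le o(1)(1+|\xi|)$.

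By (7) and (10), the part of $R_n$ coming from $|y|\ge r$ tends to zero uniformly. So does the term with $\nu$, since $r^\alpha/\eta\to0$. For $|y|\le r$, the average of $m$ over an $s$-interval of length $r$ is $O(\eta|y|/r)$, because $\kappa\ge0$. The remaining part of $R_n$ is therefore $O(\eta^2)$ in $L^1$ of every unit interval.

By periodicity, $\int_{|\xi|>1/r}|\xi|^{-1-\alpha}k_n\to0$. The equation makes $k_n$ weakly equicontinuous in $\tau$. A subsequence thus converges to a solution as in Lemma 4.3 with $k(0)([0,1])\ge1/2$, a contradiction. $\square$

### 4.3. The energy estimate

Fix $\lambda\in(\alpha/2,1)$, equal to the exponent of Lemma 4.4 if $\alpha\le1$. Let $\mathbf M$ be the Hardy–Littlewood maximal operator, and set
$$H(s)=1+\sup_{0<|y|\le\pi}\frac{|\delta_y\vartheta|}{|y|^\lambda},\qquad f^*=1+\mathbf Mf,$$
$$E(t)=1+\sup_{[0,t]}\|f\|_2^2,\qquad S(t)=\int_0^t\!\!\int_{\mathbb T}(Hf^*)^2.$$

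**Lemma 4.5.** *We have $f_t+bf_s=\mathcal Af+F$, with $|b_s|\lesssim H^2$ and $|F|\lesssim H^2f^*+|\nu|*|f|$. Consequently $E\lesssim1+S$.*

*Proof.* The bound on $b_s$ follows from Lemmas 4.2 and 4.4. Differentiating (6) gives
$$F=\partial_s^2\operatorname{Im}\Gamma-\kappa\,\partial_s\operatorname{Re}\Gamma-2b_sf+\nu*f.$$
Since $2\lambda>\alpha$, by (7) it suffices to prove, on average over each dyadic range of $|y|$, that
$$m^2\Delta f+me+\kappa m\Delta\kappa\lesssim H^2f^*|y|^{2\lambda}.$$
The first term is immediate.

We have $|\delta_v\kappa|\lesssim|v|f^*$ and $H\lesssim1+\|f\|_1\lesssim f^*$. Choose $\varrho\le1$ with $\varrho f^*\approx H\varrho^{\lambda-1}$. Comparing $\kappa$ with its average shows that $\kappa\lesssim\varrho f^*$ on $[s-\varrho,s+\varrho]$.

If $|y|\le\varrho$, then
$$e\lesssim(yf^*)^2\lesssim Hf^*|y|^\lambda,\qquad\kappa m\Delta\kappa\lesssim(H\varrho^{\lambda-1})^2y^2f^*\le H^2f^*|y|^{2\lambda}.$$
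If $|y|\ge\varrho$, then on $[s-|y|,s+|y|]$ the function $\kappa\ge0$ has supremum $O(|y|f^*)$ and average $O(H|y|^{\lambda-1})$. Also $\kappa(s)^2\lesssim Hf^*\varrho^\lambda$. So the dyadic average of $e+\kappa\Delta\kappa$ is $O(Hf^*|y|^\lambda)$, as required.

Finally $\mathcal A$ is skew-adjoint, so $\frac d{dt}\|f\|_2^2=\int(2fF+b_sf^2)\lesssim\int(Hf^*)^2$. This identity is justified by mollification, since $b$ is Lipschitz for $t<T$. $\square$

For $\alpha\le1$ the function $H$ is bounded, so $S\lesssim\int_0^tE$. Gronwall's lemma then proves Theorem 4.1 in this range.

### 4.4. Bilinear estimates for $1<\alpha<2$

Here we use the fact that waves of different frequencies cross each other quickly. The method is that of interaction identities and div-curl estimates [9, 14]; our use of density-flux pairs follows Ifrim and Tataru [10]. Convexity supplies one further ingredient. Since $\kappa\ge0$, each frequency block of $\kappa$ is bounded pointwise by an average of $\kappa$ at a lower frequency.

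Fix $\varepsilon>0$ with $6\varepsilon<2-2\lambda$. By Lemma 4.4 and (8),
$$\bar m(y)^2\lesssim y^{1-\varepsilon},\qquad|b|\lesssim1,\qquad|\delta_rb|\lesssim r^{2-\alpha-\varepsilon}.$$
Below, $L,M,N\ge1$ are dyadic. The letter $\mu$ denotes a time-independent probability measure, which may vary. Use (7), write $m$ as $|y|$ times an average of $\kappa$, and split $\Gamma$ at $|y|=1/N$. This gives $|R|\lesssim\mu*\kappa$ and
$$R=R^\sharp+R^\flat,\qquad|R^\sharp|\lesssim N^{\alpha-2+\varepsilon}\mu*\kappa,\qquad|R^\flat_s|\lesssim N^{\alpha-1+\varepsilon}\mu*\kappa.\tag{11}$$

Let $P_N(s)=\frac2\pi N(1+N^2s^2)^{-2}$ and $Y_N=\sup_{t<T}\|P_N*\kappa\|_2<\infty$. Let $\Pi_N=\chi(D/N)$, where $0\le\chi\in C_c^\infty(1/2,2)$ and $\sum_N\chi(\xi/N)=1$ for $\xi\ge1$. Put $\rho_N[g]=|\Pi_Ng|^2$.

Let $\mathcal F_N$ be the Fejér kernel with spectrum in $[-N,N]$, and $W_N=(\mathcal F_N*\kappa)^2$. From $\kappa\ge0$ and $P_N\lesssim P_N*\mathcal F_N$ we get
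$$\begin{gathered}|\Pi_N\kappa|\lesssim(N/L)\,P_L*\kappa\quad(L\le N),\\(P_N*\kappa)^2\lesssim P_N*W_N,\qquad W_N\lesssim1+\log(2N)\sum_{L\le N}\mathcal F_N*\rho_L[\kappa].\end{gathered}\tag{12}$$

**Lemma 4.6.** *Let $g\in\{\kappa,f\}$ and $\rho=\rho_N[g]$. There are real functions with $|\tilde b|\lesssim1$ and $|J|+|\tilde\rho|\lesssim P_N*\rho$ such that*
$$\rho_t+(\tilde b\rho+N^{\alpha-1}J)_s=\Sigma,\qquad\tilde\rho_t+(\tilde b\tilde\rho+N^{\alpha-1}\rho)_s=\tilde\Sigma.$$
*The quantity $\|\Sigma\|_1+\|\tilde\Sigma\|_1$ is $O(N^{\alpha-1+\varepsilon}Y_N^2)$ if $g=\kappa$, and $O(\int(Hf^*)^2)$ if $g=f$.*

*Proof.* As a Hermitian form in $g$, the density $\rho$ has symbol $\chi(\xi/N)\chi(\eta/N)$. The function $v(\xi,\eta)=|c|(\xi^\alpha-\eta^\alpha)/(\xi-\eta)$ is smooth and positive for $\xi,\eta>0$. Define $J$ by multiplying the symbol by $v(\xi/N,\eta/N)$, and $\tilde\rho$ by dividing by it. For the linear equation, the two identities then hold with $\tilde b=\Sigma=\tilde\Sigma=0$.

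The forms $J$ and $\tilde\rho$ can be written in terms of $\Pi_Ng$ with Schwartz kernels at scale $1/N$. This gives their pointwise bound.

For the nonlinear terms, take a kernel with $|\phi|+|\phi'|/N\lesssim N(1+N|s|)^{-10}$, and set
$$\mathcal E=\phi*(g_t-\mathcal Ag)+\tilde b\,\phi'*g.$$
If $g=\kappa$, choose $\tilde b=P_N*b$. Then $|\tilde b_s|\lesssim N^{\alpha-1+\varepsilon}$, and by (11)
$$\mathcal E=\phi*R_s+\int\phi'(a)\big(\tilde b(s)-b(s-a)\big)\kappa(s-a)\,da=O\big(N^{\alpha-1+\varepsilon}\mu*P_N*\kappa\big).$$
If $g=f$, choose $\tilde b=b$. Then
$$\mathcal E=\phi*(F+b_sf)+\int\phi'(a)\big(b(s)-b(s-a)\big)f(s-a)\,da,$$
so $|\mathcal E|\lesssim P_N*(|F|+|b_sf|)+(P_N*|b_s|)(P_N*|f|)$.

Apply these bounds in each variable of the bilinear kernels, with the other variable frozen. The sources are then bounded by $P_N*|g|$ times the bound for $\mathcal E$, plus $|\tilde b_s|(P_N*|g|)^2$. For $g=\kappa$, conclude by Cauchy–Schwarz. For $g=f$, use Lemma 4.5, Fubini's theorem and $(P_N*|f|)(s+a)\lesssim(1+N|a|)f^*(s)$. $\square$

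**Lemma 4.7.** *There is a dyadic constant $B$ with the following property. Let $L\le N/B$, let $\rho$ be as in Lemma 4.6, and let $w$ be one of $\rho_L[\kappa]$, $\rho_L[f]$, $P_L*\kappa$. Let $\Sigma_w$ be the source in Lemma 4.6 in the first two cases, and $0$ in the third. Then on every compact interval $I\subset[0,T)$,*
$$\begin{aligned}\sup_a\int_I\!\int w(s+a)\rho(s)\lesssim{}&\int_I\|w\|_1\|\rho\|_1\\&+N^{1-\alpha}\Big(\sup_I\|w\|_1+\int_I\|\Sigma_w\|_1\Big)\Big(\sup_I\|\rho\|_1+\int_I\|\tilde\Sigma\|_1\Big).\end{aligned}$$

*Proof.* In each case $w\ge0$ and $w_t+j_s=\Sigma_w$, with $|j|\lesssim L^{\alpha-1}\mu*w$. In the third case, $j=P_L*(b\kappa-R)-c|D|^{\alpha-1}P_L*\kappa$, and the bound follows from $||D|^{\alpha-1}P_1|\lesssim(1+|s|)^{-\alpha}$.

Let bars denote means, and let $\partial^{-1}w$ be the mean-zero primitive of $w-\bar w$, so that $\|\partial^{-1}w\|_\infty\lesssim\|w\|_1$. For every translate of $w$,
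$$\frac d{dt}\int\tilde\rho\,\partial^{-1}w=\int(w-\bar w)(N^{\alpha-1}\rho+\tilde b\tilde\rho)-\int(j-\bar j)\tilde\rho+\int\big(\tilde\Sigma\,\partial^{-1}w+\tilde\rho\,\partial^{-1}\Sigma_w\big).$$
Integrate over $I$ and divide by $N^{\alpha-1}$. The terms containing $\tilde b$ or $j$ are at most $C(L/N)^{\alpha-1}$ times the supremum being estimated, which is finite. For large $B$ they can be absorbed. The other terms give the right side. $\square$

**Lemma 4.8.** *$Y_N\lesssim N^\varepsilon$.*

*Proof.* Let $N$ be large, $\rho=\rho_N[\kappa]$ and $w=P_{N/B}*\kappa$. Then $\|\rho\|_1\lesssim Y_N^2$ and $\|w\|_1=2\pi$. By (12),
$$\|\rho\|_1^2\le\|\Pi_N\kappa\|_1\|\Pi_N\kappa\|_3^3\lesssim\int w\rho.$$
On any interval $I$ of length $N^{1-\alpha-2\varepsilon}$, the sources have integral $O(N^{-\varepsilon}Y_N^2)$. Lemma 4.7 therefore gives $|I|\min_I\|\rho\|_1^2\lesssim N^{1-\alpha}Y_N^2$. The variation of $\|\rho\|_1$ on $I$ is controlled by the source, so
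$$\sup_t\|\rho_N[\kappa]\|_1\lesssim N^\varepsilon Y_N+N^{-\varepsilon}Y_N^2.$$
Put $Z_N^2=1+\sum_{L\le N}\sup_t\|\rho_L[\kappa]\|_1$. By (12) and Plancherel, $Y_L\lesssim\|\mathcal F_L*\kappa\|_2\lesssim Z_N$ for $L\le N$. Hence
$$Z_N^2\le C(N_0)+CN^\varepsilon Z_N+CN_0^{-\varepsilon}Z_N^2,$$
and it suffices to fix $N_0$ large. $\square$

*Proof of Theorem 4.1.* It remains to treat $1<\alpha<2$. We claim that, for all $L$ and $N$,
$$\sup_a\int_0^t\!\!\int\rho_L[\kappa](s+a)\,\rho_N[f](s)\lesssim L^{4\varepsilon}\Big(\int_0^t\|\Pi_Nf\|_2^2+\min\{1,(L/N)^{\alpha-1}\}(E+S)\Big).\tag{13}$$
If $L\le N/B$, this follows from Lemmas 4.6–4.8, even with $L^{3\varepsilon}$. If $N\le L/B$, exchange the roles of the two densities. If $L<B^2$, then $\Pi_L\kappa$ is bounded and the claim is trivial. In the remaining case, (12) gives $\rho_L[\kappa]\lesssim P_{L/B^2}*W_{L/B^2}$. This reduces the claim to the first case, at the cost of a logarithm.

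The weight $W_M$ has spectrum in $[-2M,2M]$. So the blocks $\operatorname{Re}\Pi_Nf$ and $\operatorname{Re}\Pi_{N'}f$ are orthogonal for every translate of $W_M$ when $N\ge16M$ and $N\ge8N'$. By (12) and (13),
$$\int_0^t\!\!\int W_M(s+a)f^2\lesssim\log(2M)\sum_N\int_0^t\!\!\int W_M(s+a)\rho_N[f]\lesssim M^{5\varepsilon}(E+S),$$
uniformly in $a$.

We next use the Fefferman–Stein inequality $\int(\mathbf Mf)^2w\lesssim\int f^2\,\mathbf Mw$, valid for $w\ge0$. Since $\mathbf M(P_M*W_M)\lesssim\sum_{L\le M}P_L*W_M$, it gives, together with Lemma 4.8,
$$\int_0^t\!\!\int(P_M*\kappa)^2(f^*)^2\lesssim M^{6\varepsilon}(E+S).$$
Finally $H^2\lesssim\sum_MM^{2\lambda-2}(P_M*\kappa)^2$, and the terms with $M\le M_0$ are bounded pointwise by $C(M_0)$. Thus
$$S\le C(M_0)\int_0^tE+CM_0^{2\lambda-2+6\varepsilon}(E+S).$$
Take $M_0$ large and use $E\lesssim1+S$. We obtain $E\lesssim1+\int_0^tE$, so $E$ is bounded on $[0,T)$. Therefore $\partial\Omega(T)$ is an $H^3$ curve satisfying the arc-chord condition, and local existence continues the solution. $\square$

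## 5. Loss of convexity

In this section, regular solutions are continued to a maximal interval $[0,T_*)$.

**Theorem 5.1.** *There are constants $A,C$, depending only on $\alpha$, such that the following holds.*

1. *Let $1\le\alpha<2$, and let $\Omega(0)$ be convex with $H^3$ boundary, width $w$ and diameter at least $Aw$. Then $\Omega(t)$ is non-convex at some time $t<T_*$ with $t\le Cw^\alpha$. For an ellipse with semiaxes $a\ge Ab$, one can take $t\le C(b^2/a)^\alpha$.*
2. *Let $0<\alpha<1$. By time $Ca^\alpha$, an ellipse with $a\ge Ab$ either becomes non-convex while regular, or forms a corner of opening exactly $\beta_*$.*

*Proof.* Let $\tau$ be twice the time bound in Theorem 3.1 or Theorem 3.4. Suppose the solution is convex on $[0,\tau]\cap[0,T_*)$. Those theorems force $T_*\le\tau$. By Theorem 4.1, this is possible only if $\alpha<1$ and $\Omega(T_*)$ has a corner of opening $\beta_*$. $\square$

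The same tools strengthen the existence theorem of [2] in its whole range, without computer assistance.

**Theorem 5.2.** *Let $0\le\alpha<2$ and $\tau>0$. Among convex $H^3$ domains with the Hausdorff metric, those that become non-convex at some time $t\le\tau$, $t<T_*$, contain an open dense set.*

*Proof.* Convex polygons whose angles are all obtuse are dense among convex bodies. So it suffices to prove the conclusion for all data near such a polygon $G$. Suppose instead that $\Omega_n(0)\to G$ and that $\Omega_n$ is convex on $[0,\tau]\cap[0,T_{*,n})$.

Let $\alpha>0$. Convex bodies close to $G$ have no acute corner. By (1), the solutions remain that close to $G$ up to a time $\tau'\in(0,\tau]$ independent of large $n$, as long as they exist. Since $\beta_*<\pi/2$, Theorem 4.1 gives $T_{*,n}>\tau'$. A subsequence then converges to a convex solution on $[0,\tau']$ starting from $G$. This contradicts Theorem 2.1.

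If $\alpha=0$, boundary regularity is global [3], and we again obtain a convex solution starting from $G$. The sign argument in Theorem 2.1, applied without rescaling, gives $\partial_s^3\psi\le0$ on every side of $G$, in counterclockwise arclength. Consider a vertex of opening $\beta$. On both adjacent sides, at distance $x$ from the vertex, the third derivative of $\psi$ in the direction away from the vertex is
$$\sin\beta\,\operatorname{Re}\int_0^\infty\frac{ds}{(x-se^{i\beta})^2}+O(1)=-\frac{\sin\beta\cos\beta}x+O(1).$$
Since $\beta\ne\pi/2$, the derivative $\partial_s^3\psi$ takes both signs, a contradiction. $\square$
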